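\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\begin{document}

\title{\bf On an isoperimetric problem with a competing non-local term:
  the general case without regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give short proofs of the theorems of Kn\"upfer and Muratov on the
  sum of the perimeter and a repulsive Riesz energy at prescribed mass.
  The main point is a direct proof that balls are the only minimizers
  for small masses, in every dimension and for every exponent. An
  arbitrary set is compared with the ball by means of the divergence
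  theorem, the classical isoperimetric inequality and the spectrum of
  the Laplacian on the sphere. No existence theorem, regularity theory
  or quantitative isoperimetric inequality is used. We also shorten the
  proofs of non-existence for large masses and of the scaling law for
  the energy.
\end{abstract}

\section{Introduction}

This paper concerns the energy
\begin{align}\label{E}
  E(F) = P(F) + V(F), \qquad
  V(F) = \int_F\int_F \frac{dx\,dy}{|x-y|^\alpha},
\end{align}
where $n\ge2$, $\alpha\in(0,n)$, and $P(F)$ is the perimeter of
$F\subset\R^n$. The energy is to be minimized at prescribed mass
$|F|=m>0$.

\medskip

For $n=3$ and $\alpha=1$ this is Gamow's liquid drop model of the
nucleus \cite{Gamow}; see \cite{CMT} for its history. Balls minimize $P$
and maximize $V$, and the mass decides which term prevails. Kn\"upfer and
Muratov treated the plane in \cite{KM1} and proved four theorems for
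$n\ge3$ in \cite{KM2}. Minimizers exist for small $m$. They are balls for
small $m$ if $n\le7$ and $\alpha<n-1$. They do not exist for large $m$ if
$\alpha<2$. Finally, the least energy is of order
$\max\{m^{(n-1)/n},m\}$.

\medskip

The second theorem has required the most machinery. It was extended to
all $n$ by Bonacini and Cristoferi \cite{BC}, and to all $\alpha$ by
Figalli, Fusco, Maggi, Millot and Morini \cite{FFMMM}. These proofs
construct a minimizer, show by the regularity theory for quasiminimizers
of the perimeter that it is $C^1$-close to a ball, and conclude by an
expansion as in Fuglede \cite{Fuglede}. Julin's proof for the Coulomb
kernel \cite{Julin} is short, but it rests on the strong quantitative
isoperimetric inequality, which Fusco and Julin \cite{FJ} obtained from
the same regularity theory. Hensel and Laux \cite{HL} recently proved
that inequality without regularity theory; see also \cite{FZ}. They
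measure the distance to the ball by an excess defined through a
calibration, replace the set by a $BV$ graph, estimate the slope of this
graph by slicing, and smooth it at a scale tied to the excess.

\medskip

Our proof is closest to \cite{HL}. From there we take the use of such an
excess and of a height function obtained by integrating along rays. The
spectral gap is Fuglede's, and the center is chosen as in \cite{FJ}. The
simplification is that the slope of the height function is never
estimated. We test the height function against vector fields on the
sphere, which takes only the divergence theorem and the Cauchy--Schwarz
inequality. One test field gives the spectral gap, and a second controls
the non-local term for every $\alpha\in(0,n)$. The part of the set that
lies away from the sphere is disposed of by one application of the
Sobolev inequality. Since all competitors are compared with the ball,
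existence needs no separate proof.

\medskip

Other proofs of non-existence were given for $n=3$, $\alpha=1$ by Lu and
Otto \cite{LO} and by Frank, Killip and Nam \cite{FKN}, and for all
$\alpha\le2$ by Frank and Nam \cite{FN}. Here our contribution is more
modest. We follow the plan of \cite{FN}, but replace the lemmas on
boundedness, non-optimality and density that it imports from
\cite{KM2,LO} by two consequences of a single identity. For $n=3$ the
sharp mass threshold was found by Chodosh and Gianocca \cite{CG} when
$\alpha=1$, and the preprint \cite{DL} addresses the other exponents. We
do not obtain sharp thresholds. The theorems below are known, and our
contribution lies in their proofs.

\medskip

Sec.~\ref{s-not} fixes the notation and lists the classical facts that we
use. The results are stated in Sec.~\ref{s-main}, and Sec.~\ref{s-bas}
contains three elementary lemmas. Small masses are treated in
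Sec.~\ref{s-ball} and large masses in Sec.~\ref{s-non}.

\section{Notation and sets of finite perimeter}\label{s-not}

\paragraph{Notation:}
Sets that differ by a null set are identified. We write $B_R$ for the
ball of radius $R$ about the origin, $B=B_1$, $\omega_n=|B|$ and
$S=\partial B$. Polar coordinates are $x=r\theta$ with $\theta\in S$.
Integrals over hypersurfaces are taken with respect to $\HH^{n-1}$. The
constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $n$
and $\alpha$.

\paragraph{Classical facts:}
The following can be found in \cite{AFP,Maggi}. Let $F$ have finite
measure and finite perimeter.
\begin{enumerate}
\item[(i)] We have $P(F)\ge n\omega_n^{1/n}|F|^{(n-1)/n}$, with equality
  only for balls. The functional form of this inequality is
  \begin{align}\label{sob}
    n\omega_n^{1/n}\|f\|_{L^{n/(n-1)}(\R^n)}\le\int_{\R^n}|\nabla f|,
    \qquad f\in BV(\R^n).
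  \end{align}
  In an open unit cube $Q$ we have
  $|F\cap Q|^{(n-1)/n}\le C(P(F;Q)+|F\cap Q|)$.
\item[(ii)] A sequence of sets with bounded perimeters has a subsequence
  converging in $L^1_{\rm loc}$, and $P$ is lower semicontinuous under
  this convergence.
\item[(iii)] There are bounded open sets $F_j$ with smooth boundary such
  that $|F_j\triangle F|\to0$ and $P(F_j)\to P(F)$.
\item[(iv)] For $z\in\R^n$ we have $|F\triangle(F+z)|\le|z|P(F)$.
\item[(v)] Let $\phi(x)=x_i$ or $\phi(x)=\big||x|-\rho\big|$ with
  $\rho\ge0$. Then $U(t)=|F\cap\{\phi<t\}|$ is absolutely continuous, and
  for a.e.\ $t$
  \[
    P(F\cap\{\phi<t\})+P(F\cap\{\phi>t\})=P(F)+2U'(t).
  \]
\end{enumerate}

\paragraph{The sphere:}
We denote by $d(\theta,\theta')$ the geodesic distance on $S$ and by
$\|\cdot\|_p$ the norm of $L^p(S)$. The eigenvalues of $-\Delta_S$ are
$j(j+n-2)$, $j\ge0$. The first two eigenspaces are spanned by $1$ and by
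$\theta_1,\dots,\theta_n$. All other eigenvalues are at least $2n$.

\paragraph{The variational model:}
We put $e(m)=\inf_{|F|=m}E(F)$. The potential
$v_F(x)=\int_F|x-y|^{-\alpha}dy$ is at most $C+|F|$, so that
\begin{align}\label{Vlip}
  |V(F)-V(G)|\le\int_{F\triangle G}(v_F+v_G)\,dx
  \le(C+|F|+|G|)\,|F\triangle G|.
\end{align}
Hence, after a dilation, the sets in (iii) satisfy $|F_j|=|F|$,
$P(F_j)\to P(F)$ and $V(F_j)\to V(F)$.

\section{Main results}\label{s-main}

Throughout, $n\ge2$ and $\alpha\in(0,n)$. The first result contains both
Theorem~3.1 and Theorem~3.2 of \cite{KM2}, without the restrictions
$n\le7$ and $\alpha<n-1$.

\begin{theorem}[Existence and minimality of the ball]\label{thm-ball}
  There is $m_0=m_0(\alpha,n)>0$ such that for $0<m\le m_0$ the infimum
  $e(m)$ is attained, and the minimizers are exactly the balls of mass
  $m$. In particular, they are essentially bounded and indecomposable.
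\end{theorem}

For the proof we attach to a competitor an excess $\eps$. We show that
its perimeter exceeds that of the ball by at least $\eps/3$, while its
non-local energy is lower by at most $C\eps$. The value of $m_0$ is not
explicit, because smallness of $\eps$ is obtained by compactness.

\medskip

The second result is Theorem~3.3 of \cite{KM2}, together with the
endpoint $\alpha=2$ from \cite{FN}.

\begin{theorem}[Non-existence of minimizers]\label{thm-non}
  If $\alpha\le2$, there is $m_2=m_2(\alpha,n)$ such that $e(m)$ is not
  attained for any $m\ge m_2$.
\end{theorem}

Here we find a spherical shell of bounded radius in which a minimizer has
little mass. Such a shell contains an empty one, and a minimizer cannot
have mass on both sides of an empty shell.

\medskip

The last result is Theorem~3.4 of \cite{KM2}.

\begin{theorem}[Scaling and equipartition of energy]\label{thm-scaling}
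  For all $m>0$,
  \[
    c\max\{m^{\frac{n-1}n},m\}\le e(m)\le C\max\{m^{\frac{n-1}n},m\}.
  \]
  Moreover, if $|F|=m$ and $E(F)\le\beta m$, then $P(F)$ and $V(F)$ both
  lie in $[c_\beta m,\beta m]$, where $c_\beta>0$ depends only on
  $\alpha$, $n$ and $\beta$.
\end{theorem}

\section{Some basic estimates}\label{s-bas}

The first lemma carries no rate and is well known. We include the usual
compactness argument (compare \cite{FL}).

\begin{lemma}[Qualitative stability]\label{lem-soft}
  If $|F_j|=\omega_n$ and $P(F_j)\to P(B)$, then
  $\inf_y|(F_j-y)\triangle B|\to0$.
\end{lemma}

\begin{proof}
  It suffices to prove this along a subsequence. Summing the last
  inequality in (i) over a grid of unit cubes gives
  $\omega_n\le C\sup_Q|F_j\cap Q|^{1/n}$. By (ii), after translations a
  subsequence converges locally to a set $G$ with $0<|G|\le\omega_n$. Let
  $\zeta=\min\{1,(2-|x|/R)_+\}$. Applying \eqref{sob} to
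  $\zeta\chi_{F_j}$ and $(1-\zeta)\chi_{F_j}$, we get
  \[
    n\omega_n^{1/n}\Big(|F_j\cap B_R|^{\frac{n-1}n}
    +|F_j\setminus B_{2R}|^{\frac{n-1}n}\Big)\le P(F_j)+2\omega_n/R.
  \]
  Letting $j\to\infty$ and then $R\to\infty$ yields
  $|G|^{\frac{n-1}n}+(\omega_n-|G|)^{\frac{n-1}n}\le\omega_n^{\frac{n-1}n}$.
  By strict concavity $|G|=\omega_n$. Thus $|F_j\triangle G|\to0$, and
  $G$ is a ball because $P(G)\le P(B)$.
\end{proof}

The next lemma supplies our test fields. For a continuous function
$k\ge0$ on $[0,\pi]$ we set
\begin{align}\label{L}
  Lw(\theta)=\int_Sk(d)\,\big(w(\theta)-w(\theta')\big)\,d\theta',
  \qquad \kappa=\int_S d\cdot k(d)\,d\theta',
\end{align}
where $d=d(\theta,\theta')$. The number $\kappa$ does not depend on
$\theta$.

\begin{lemma}[Poisson equation on the sphere]\label{lem-poisson}
  For $w\in L^\infty(S)$, the equation $-\Delta_S\psi=Lw$ has a weak
  solution, linear in $w$ and smooth if $w$ is smooth, with
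  $\|\nabla\psi\|_p\le\kappa\|w\|_p$ for $p=2$ and $p=\infty$.
\end{lemma}

\begin{proof}
  Let $\sigma(t)$ be the $\HH^{n-2}$-measure of a geodesic sphere of
  radius $t$ in $S$, and choose $\Gamma$ on $(0,\pi)$ with
  $\sigma(t)\Gamma'(t)=-\int_t^\pi k\sigma\,ds$. The radial Laplacian
  $(\sigma\Gamma')'/\sigma$ equals $k$. The flux $\sigma\Gamma'$ tends to
  $-\int_Sk(d)$ at $t=0$ and to $0$ at $t=\pi$. Hence
  $-\Delta_S\Gamma(d(\cdot,\theta'))=(\int_Sk(d))\,\delta_{\theta'}-k(d)$,
  and $\psi=\int_S\Gamma(d(\cdot,\theta'))w(\theta')\,d\theta'$ solves
  the equation. Since
  \[
    \int_S|\Gamma'(d)|\,d\theta'=\int_0^\pi\int_t^\pi k\sigma\,ds\,dt=\kappa,
  \]
  the bounds follow from Young's inequality. The map $w\mapsto\psi$
  commutes with rotations and therefore preserves smoothness.
\end{proof}

The last lemma is needed only in Sec.~\ref{s-non}.

\begin{lemma}[The minimal energy]\label{lem-e}
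  For $m>0$ and $0\le m'\le m$ we have
  \[
    e(m)\le e(m')+e(m-m'),\quad e(m')\ge\Big(\frac{m'}m\Big)^2e(m),\quad
    e(m)\le C\max\{m^{\frac{n-1}n},m\}.
  \]
\end{lemma}

\begin{proof}
  For the first inequality, place two bounded competitors far apart. The
  second holds because $E(\lambda F)\le\lambda^{2n}E(F)$ for
  $\lambda\ge1$. For the third, use a ball if $m\le1$, and
  $e(m)\le\lceil m\rceil\,e(m/\lceil m\rceil)$ if $m>1$.
\end{proof}

\section{Ball as the minimizer for small masses}\label{s-ball}

After rescaling to the mass of the unit ball, Theorem~\ref{thm-ball}
reduces to the following inequality.

\begin{proposition}\label{prp}
  There is $C_*=C_*(\alpha,n)>0$ such that every set $F$ of finite
  perimeter with $|F|=\omega_n$ satisfies
  \begin{align}\label{main}
    V(B)-V(F)\le C_*\big(P(F)-P(B)\big).
  \end{align}
\end{proposition}

By approximation we may assume that $F$ is a bounded open set with smooth
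boundary and outer normal $\nu$. No estimate will depend on this
smoothness. We use the vector field
\[
  X(x)=\frac{2x}{1+r^2},\qquad
  \Div X=h(r):=\frac{2n-4}{1+r^2}+\frac4{(1+r^2)^2}.
\]
The function $h$ decreases strictly from $2n$ to $0$, and
\begin{align}\label{h}
  h(1)-h(r)=\frac{(r^2-1)\big((n-1)r^2+n+1\big)}{(1+r^2)^2},
  \qquad h'(1)=-n.
\end{align}
Define the deficit $\delta=P(F)-P(B)\ge0$ and the excess
\begin{align}\label{excess}
  \eps=\int_{\partial F}(1-X\cdot\nu)
  =\int_{\partial F}\frac{|\nu-x|^2}{1+r^2}.
\end{align}
The divergence theorem gives $\eps=P(F)-\int_Fh$ and $P(B)=\int_Bh$.
Since $|F|=|B|$, it follows that
\begin{align}\label{A}
  \eps=\delta+A,\qquad
  A:=\int_Bh\,dx-\int_Fh\,dx=\int_{F\triangle B}|h(1)-h|\,dx.
\end{align}
We translate $F$ so that $\int_Fh\,dx$ is maximal. Then
\begin{align}\label{center}
  \int_Fh'(r)\,\theta\,dx=0,\qquad A\le2n\inf_y|(F-y)\triangle B|.
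\end{align}

By Lemma~\ref{lem-soft}, $\eps$ is as small as we wish once
$\delta\le\delta_0$ for a suitable $\delta_0>0$. If $\delta>\delta_0$,
then \eqref{main} holds with $C_*=V(B)/\delta_0$. If $\eps=0$, then $A=0$
and $F=B$. We may therefore assume that
\[
  0<\eta:=\eps^{1/(3n)}\le\eta_0,
\]
where $\eta_0=\eta_0(n)\le\frac12$ is fixed in the proof of
Lemma~\ref{lem-gap}. Let $N=\{|r-1|<\eta\}$, and define a height function
and its subgraph by
\[
  u(\theta)=\int_{1-\eta}^{1+\eta}(\chi_F-\chi_B)(r\theta)\,dr,\qquad
  G=\{r\theta:\ 0\le r<1+u(\theta)\}.
\]
Note that $|u|\le\eta$. We first show that $F$ differs from $G$ by much
less than $\eps$.

\begin{lemma}[Comparison with a graph]\label{lem-graph}
  We have $|F\triangle G|\le C\eta\eps$.
\end{lemma}

\begin{proof}
  Outside $N$ the set $G$ coincides with $B$. The function
  $g=1-|X|=(r-1)^2/(1+r^2)$ vanishes on $S$ and satisfies
  $g\le1-X\cdot\nu$ on $\partial F$. By \eqref{h}, also
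  $|g'|=2|r^2-1|/(1+r^2)^2\le|h(1)-h|$. Hence $f=g(\chi_F-\chi_B)$
  satisfies
  \[
    \int_{\R^n}|\nabla f|\le\int_{\partial F}g+\int_{F\triangle B}|g'|\,dx
    \le\eps+A\le2\eps.
  \]
  Since $g\ge\eta^2/4$ outside $N$ and $\eps=\eta^{3n}$, inequality
  \eqref{sob} gives
  \[
    |(F\triangle G)\setminus N|\le C(\eps/\eta^2)^{\frac n{n-1}}
    =C\eta^{\frac n{n-1}}\eps\le C\eta\eps.
  \]

  Inside $N$, consider $\Sigma=\{x\in\partial F\cap N:\ x\cdot\nu\le0\}$.
  By \eqref{excess}, $\HH^{n-1}(\Sigma)\le\eps$, so the radial projection
  of $\Sigma$ to $S$ has measure at most $2^{n-1}\eps$. A ray from the
  origin that misses $\Sigma$ can meet $\partial F\cap N$ only by leaving
  $F$ transversally, and hence does so at most once. On such a ray $F$
  and $G$ agree within $N$. The remaining rays fill a part of $N$ of
  volume at most $C\eta\eps$.
\end{proof}

The next lemma takes the place of a gradient bound for $u$. It is
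important that the leading constant is $\sqrt2$.

\begin{lemma}[Testing the height function]\label{lem-test}
  For every smooth tangent vector field $Y$ on $S$,
  \[
    \int_Su\,\Div_SY\le(1+C\eta)\sqrt{2\eps}\,\|Y\|_2+C\eps\|Y\|_\infty.
  \]
\end{lemma}

\begin{proof}
  Extend $Y$ by $Y(r\theta)=Y(\theta)$. The field $r^{2-n}Y$ is
  orthogonal to $x$, so it has no flux through $\partial N$. Its
  divergence is $r^{1-n}\Div_SY$. Using $\int_S\Div_SY=0$, the divergence
  theorem and \eqref{excess}, we obtain
  \begin{align*}
    \int_Su\,\Div_SY=\int_{F\cap N}\Div(r^{2-n}Y)\,dx
    &=\int_{\partial F\cap N}r^{2-n}\,Y\cdot(\nu-x)\\
    &\le(1+C\eta)\sqrt{2\eps}\,\Big(\int_{\partial F}|Y|^2\Big)^{1/2}.
  \end{align*}
  Since $X$ is radial, the Lipschitz field $|Y|^2X$ has divergence
  $h|Y|^2$. Therefore
  \[
    \int_{\partial F}|Y|^2
    =\int_Fh|Y|^2dx+\int_{\partial F}|Y|^2(1-X\cdot\nu)
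    \le(1+\eta)^{n-1}\|Y\|_2^2+C\eps\|Y\|_\infty^2.
  \]
  In the last step we used $|F\setminus B_{1+\eta}|\le C\eps$ from
  Lemma~\ref{lem-graph}, and
  $\int_0^\rho hr^{n-1}dr=2\rho^n/(1+\rho^2)\le\rho^{n-1}$ with
  $\rho=1+\eta$.
\end{proof}

We now insert two test fields.

\begin{lemma}[Two bounds from the excess]\label{lem-gap}
  If $\eta_0$ is small enough, then
  \begin{align}\label{two}
    \eps\le3\delta\qquad\text{and}\qquad
    \int_S\int_S\frac{(u(\theta)-u(\theta'))^2}{d(\theta,\theta')^\alpha}
    \,d\theta\,d\theta'\le C\eps.
  \end{align}
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem-graph}, every bounded function $f$ satisfies
  \[
    \int_{\R^n}f\,(\chi_F-\chi_B)\,dx
    =\int_S\int_1^{1+u(\theta)}f(r\theta)\,r^{n-1}dr\,d\theta
    +O(\eta\eps\sup|f|).
  \]
  For $f=h(1)-h$ this reads
  $A=(\frac n2+O(\eta))\|u\|_2^2+O(\eta\eps)$. As $A\le\eps$, we get for
  small $\eta_0$
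  \begin{align}\label{Au}
    \|u\|_2^2\le C\eps,\qquad A\le\frac n2\|u\|_2^2+C\eta\eps.
  \end{align}
  For $f=1$ and $f=h'(r)\theta_i$ the left-hand side vanishes, by the
  mass constraint and by \eqref{center}. The inner integrals are
  $u+O(u^2)$ and $-nu\theta_i+O(u^2)$, so
  \begin{align}\label{low}
    \Big|\int_Su\Big|+\Big|\int_Su\,\theta\Big|\le C\eps.
  \end{align}

  Let $L$ and $\kappa$ be as in \eqref{L}, and let $\psi$ be the solution
  of $-\Delta_S\psi=Lu$ from Lemma~\ref{lem-poisson}. Take smooth
  functions $u_j\to u$ in $L^2(S)$ with $|u_j|\le\eta$, apply
  Lemma~\ref{lem-test} to the corresponding fields $Y=-\nabla\psi_j$, and
  let $j\to\infty$. Since $\|\nabla\psi_j\|_\infty\le\kappa\eta$ and
  $\|\nabla\psi_j\|_2\to\|\nabla\psi\|_2\le C\kappa\sqrt\eps$, the result
  is
  \begin{align}\label{key}
    \int_Su\,Lu\le\sqrt{2\eps}\,\|\nabla\psi\|_2+C\kappa\eta\eps
    \le C\kappa\eps.
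  \end{align}

  First take $k=1/\HH^{n-1}(S)$. Then $\kappa\le\pi$, and $Lu$ is $u$
  minus its mean. Expanding in spherical harmonics and using
  \eqref{low}, we find
  \[
    \int_Su\,Lu\ge\|u\|_2^2-C\eps^2,\qquad
    \|\nabla\psi\|_2^2\le\frac1{2n}\|u\|_2^2+C\eps^2.
  \]
  Since $\sqrt\eps\le\eta$, the first inequality in \eqref{key} yields
  \[
    \|u\|_2^2\le\sqrt{\eps/n}\,\|u\|_2+C\eta\eps
    \le\frac12\|u\|_2^2+\frac\eps{2n}+C\eta\eps.
  \]
  By \eqref{Au}, $A\le(\frac12+C\eta)\eps\le\frac23\eps$ for small
  $\eta_0$. Thus $\delta=\eps-A\ge\eps/3$.

  Next take $k(d)=\min\{d^{-\alpha},M\}$. Then
  $\kappa\le C\int_0^\pi t^{n-1-\alpha}dt\le C$ for all $M$, because
  $\alpha<n$. Since
  $2\int_Su\,Lu=\int_S\int_Sk(d)(u(\theta)-u(\theta'))^2$, the second
  claim follows from \eqref{key} as $M\to\infty$.
\end{proof}

It remains to compare $V(G)$ with $V(B)$. The computation is a variant of
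the one made for nearly spherical sets in \cite{FFMMM}.

\begin{proof}[Proof of Proposition~\ref{prp}]
  Let $v_0$ be the value of $v_B$ on $S$. By scaling,
  $\int_{|y|<|x|}|x-y|^{-\alpha}dy=v_0|x|^{n-\alpha}$. Ordering each pair
  of points by their distance to the origin, we obtain
  \begin{align}\label{order}
    V(G)=2v_0\int_G|x|^{n-\alpha}dx
    -2\iint_{\{x\in G,\ y\notin G,\ |y|<|x|\}}\frac{dx\,dy}{|x-y|^\alpha}.
  \end{align}
  The same formula holds for $B$, with no last term. Since
  $(\chi_G-\chi_B)(r^{n-\alpha}-1)\ge0$, the first term on the right of
  \eqref{order} is at least $V(B)+2v_0(|G|-|B|)\ge V(B)-C\eps$.

  In the last term write $x=r\theta$ and $y=s\theta'$. Then
  $1+u(\theta')\le s<r<1+u(\theta)$, so $r$ and $s$ range over a
  subinterval of $[\frac12,\frac32]$ of length at most
  $|u(\theta)-u(\theta')|$. Moreover,
  $|x-y|^2\ge rs|\theta-\theta'|^2\ge c\,d(\theta,\theta')^2$. The last
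  integral in \eqref{order} is therefore at most $C$ times the double
  integral in \eqref{two}. With \eqref{Vlip} and Lemmas~\ref{lem-graph}
  and \ref{lem-gap}, we conclude that
  \[
    V(B)-V(F)\le V(B)-V(G)+C\eps\le C\eps\le3C\delta.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ball}]
  Write a set of mass $m$ as $\lambda F$, with $|F|=\omega_n$ and
  $\lambda=(m/\omega_n)^{1/n}$. By \eqref{main},
  \[
    E(\lambda F)-E(\lambda B)
    \ge\lambda^{n-1}\big(1-C_*\lambda^{n+1-\alpha}\big)\big(P(F)-P(B)\big).
  \]
  For $m\le m_0:=\omega_n(2C_*)^{-n/(n+1-\alpha)}$, the right-hand side
  is positive unless $F$ is a ball.
\end{proof}

\section{Non-existence and equipartition of energy}\label{s-non}

After cutting a minimizer in two, one may move the pieces apart, or
discard one piece and dilate the other. Both comparisons go back to
\cite{KM2,LO}, and a direct form of the second is also used in
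\cite{MPR}.

\begin{lemma}[Cutting a minimizer]\label{lem-cut}
  Let $\Omega$ be a minimizer of mass $m\ge1$ and let $\phi$ be as in
  {\rm(v)}. Put $\Omega_t=\Omega\cap\{\phi<t\}$ and $U(t)=|\Omega_t|$.
  Then for a.e.\ $t$
  \begin{align}
    I(t):=\int_{\Omega_t}\int_{\Omega\setminus\Omega_t}
    \frac{dx\,dy}{|x-y|^\alpha}&\le U'(t),\label{cut1}\\
    n\omega_n^{1/n}U(t)^{\frac{n-1}n}&\le2U'(t)+CU(t).\label{cut2}
  \end{align}
\end{lemma}

\begin{proof}
  By (v),
  \[
    E(\Omega_t)+E(\Omega\setminus\Omega_t)=e(m)+2U'(t)-2I(t).
  \]
  By Lemma~\ref{lem-e} the left-hand side is at least $e(m)$, which gives
  \eqref{cut1}. It is also at least $P(\Omega_t)+(1-2U(t)/m)\,e(m)$.
  Since $e(m)\le Cm$, the isoperimetric inequality gives \eqref{cut2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-non}]
  Let $\Omega$ be a minimizer of mass $m\ge1$. Following \cite{FKN}, we
  integrate \eqref{cut1} over $t$ with $\phi=x_i$. This gives
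  $\int_\Omega\int_\Omega|x_i-y_i|\,|x-y|^{-\alpha}\le2m$. Summing over
  $i$, we get $\int_\Omega\int_\Omega|x-y|^{1-\alpha}\le2nm$. We may thus
  place the origin at a point of density one of $\Omega$ in such a way
  that $\int_\Omega|y|^{1-\alpha}dy\le2n$. Since $\alpha\le2$, the masses
  $\mu_j=|\Omega\cap\{2j-1<|y|<2j+1\}|$ satisfy
  \[
    \sum_{j\ge1}\frac{\mu_j}{2j+1}\le2n.
  \]
  The harmonic series diverges, so for every $\mu>0$ there is
  $j\le j_0(n,\mu)$ with $\mu_j\le\mu$.

  Take $\phi=\big||x|-2j\big|$, so that $U(1)=\mu_j$. For all small
  $\mu$, the last term in \eqref{cut2} can be absorbed when $t\le1$. This
  gives $(U^{1/n})'\ge c$ for a.e.\ $t\in(0,1)$ with $U(t)>0$, where $c$
  is independent of $\mu$. Fix such a $\mu=\mu(\alpha,n)$ with $\mu<c^n$.
  Then $U$ cannot be positive on all of $(0,1)$. Hence $\Omega$ has no
  mass in some neighborhood of $\partial B_{2j}$.

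  Finally, apply \eqref{cut1} with $\phi=|x|$ and $t$ close to $2j$. Its
  right-hand side vanishes, so one of $\Omega\cap B_{2j}$ and
  $\Omega\setminus B_{2j}$ is a null set. The first is not, by the choice
  of the origin. Therefore $m\le\omega_n(2j_0)^n$.
\end{proof}

For the last theorem, the standard overlap bound (iv) replaces the
interpolation inequality of \cite{KM2}; compare \cite[Sec.~2.1]{DL}.

\begin{proof}[Proof of Theorem~\ref{thm-scaling}]
  The upper bound is part of Lemma~\ref{lem-e}, and
  $e(m)\ge cm^{(n-1)/n}$ by (i). Let $|F|=m$. By (iv), we have
  $|F\cap(F+z)|\ge m/2$ whenever $|z|\le m/P(F)$. Hence
  \[
    \frac{V(F)}m=\frac1m\int_{\R^n}\frac{|F\cap(F+z)|}{|z|^\alpha}\,dz
    \ge c\Big(\frac m{P(F)}\Big)^{n-\alpha}.
  \]
  So either $P(F)\ge m$ or $V(F)\ge cm$, which completes the lower bound.
  If $E(F)\le\beta m$, the same inequality gives
  $V(F)\ge c\beta^{\alpha-n}m$ and $P(F)\ge(c/\beta)^{1/(n-\alpha)}m$.
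\end{proof}

\end{document}
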